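# Finite-time universality of the number of records for symmetric random walks and Lévy flights

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the number of records $R_n$ of an $n$-step random walk with an arbitrary symmetric jump distribution, on a lattice or on the line. For a fixed distribution, $R_n/E(R_n)$ is known to become half-Gaussian as $n\to\infty$. We show that the error in this approximation is itself universal. Once $E(R_n)$ exceeds an absolute constant, the Kolmogorov distance to the half-Gaussian equals exactly $\operatorname{erf}[1/(\sqrt\pi\,E(R_n))]$, whatever the jumps. For every $n$, the total variation distance to the discretized half-Gaussian is at most $4/E(R_n)$. We also obtain a local estimate with an error of optimal order, and we determine $E(R_n)$ to within less than one record. No assumption is made on moments, tails or periodicity.

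## I. Introduction

An entry of a time series $x_0,x_1,\dots,x_n$ is a record if it strictly exceeds all earlier entries, with $x_0$ counted as the first record. The positions of a random walk form the basic strongly correlated series for which the number of records $R_n$ can be studied (see [1] for a review). For symmetric and continuous jumps, Majumdar and Ziff [2] deduced from the Sparre Andersen theorem [3] that

$$P(R_n=m)=\binom{2n-m+1}{n}2^{-2n+m-1},\qquad E(R_n)=e_n\equiv(2n+1)c_n, \tag{1}$$

where $c_n=4^{-n}\binom{2n}{n}$. These formulas hold for every $n$ and do not involve the jump distribution $f$.

On a lattice the walker can tie its maximum, and this universality is lost. Mounaix, Majumdar and Schehr [4] showed that part of it returns at large $n$. For a fixed symmetric lattice distribution with Lévy index $0<\mu\le2$, and for fixed $m/E(R_n)$, they found

$$P(R_n=m)\sim\frac1{E(R_n)}\,g\!\left(\frac m{E(R_n)}\right),\qquad g(x)=\frac2\pi e^{-x^2/\pi}. \tag{2}$$

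They also found $E(R_n)=2\sqrt{n/\pi}/Z(1)+C_\mu+o(1)$, with constants $Z(1)$ and $C_\mu$ that depend on $f$. Equation (2) does not say how accurate the half-Gaussian is at a given $n$, or how that accuracy depends on $f$.

Three lines of work bear on this question. First, the weak limit belongs to the Darling–Kac theory [5]. Lu, Li and Yao [6] review that theory for records and add moderate and large deviations. These results concern a fixed walk, and the deviation estimates have logarithmic accuracy.

Second, Iľkovič and Yan [7] recently completed the optimal finite-$n$ bounds on the survival probability $P(R_n=1)$. The continuous and nearest neighbor walks are the extreme cases, so the two bounds differ asymptotically by a factor $\sqrt2$.

Third, and closest to this paper, Döbler [8] used Stein's method to obtain explicit $O(n^{-1/2})$ Kolmogorov and Wasserstein bounds for the maximum of the $\pm1$ walk and for its number of returns to the origin (see also [9]). Up to a shift, these are the laws of $R_n$ for $\pm1$ jumps and for continuous jumps. His argument needs a closed formula for the probabilities, which is unavailable for general $f$.

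Here we treat all symmetric jump distributions at once, with constants independent of $f$, and we compute the Kolmogorov distance exactly. We know of no earlier result of either kind for records. An exact distance attained at a single jump is known for the normal approximation of the symmetric binomial law [10].

Section II states the results. Section III derives an exact equation for $P(R_n)$, and Section IV treats the mean. Section V proves the finite-$n$ estimates, and Section VI computes the distance. We conclude in Section VII. Two technical steps are given in the appendices.

## II. The model and summary of results

Let $x_0=0$ and $x_i=x_{i-1}+\eta_i$. The jumps are i.i.d. with an arbitrary symmetric law $f$, and $p=P(\eta_1=0)<1$. Put $u_n=P(x_n=0)$ and, as in [4],

$$Z(s)=\exp\Big(\frac12\sum_{n\ge1}\frac{u_ns^n}{n}\Big).$$

We write $M=M_n=E(R_n)$ and $P_m=P(R_n=m)$. The half-Gaussian of mean $M$ has density and distribution function

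$$\gamma(y)=\frac1M g\Big(\frac yM\Big),\qquad G(y)=\operatorname{erf}\Big(\frac y{\sqrt\pi M}\Big).$$

The Kolmogorov distance between the law of $R_n/M$ and the law with density $g$ is

$$\Delta_n=\sup_{y\ge0}|P(R_n\le y)-G(y)|.$$

A constant is called *absolute* if it depends on neither $f$ nor $n$. The constants $c,C$ and those in $O(\cdot)$ are absolute unless stated otherwise.

### Main results

- **The distance to the scaling form is universal.** There is an absolute constant $M_0$ such that, for every $f$ and $n$ with $E(R_n)\ge M_0$,

$$\boxed{\;\Delta_n=\operatorname{erf}\!\left(\frac1{\sqrt\pi\,E(R_n)}\right).\;} \tag{3}$$

- **An explicit bound holds at all times.** For every $f$, every $n$ and every set $\mathcal A$ of positive integers,

$$\Big|P(R_n\in\mathcal A)-\sum_{m\in\mathcal A}[G(m)-G(m-1)]\Big|\le\frac4{E(R_n)}. \tag{4}$$

- **The local form (2) holds uniformly, far into the tail.** For $1\le m\le cM^2$ and $x=m/M$,

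$$P(R_n=m)=\frac{g(x)}M\exp\Big[O\Big(\frac{1+x^3}M\Big)\Big]. \tag{5}$$

- **The mean is known to within one record.** For every $f$ and $n$,

$$0\le E(R_n)-\frac{e_n}{Z(1)}\le\frac{Z(1)}{1+Z(1)}<1. \tag{6}$$

By (5), the equivalence (2) holds uniformly in $f$ for $m=o(M^{4/3})$. We show that neither this range nor the order of the errors in (4) and (5) can be improved.

We will also see that $M$ is comparable to $1+\sqrt{(1-p)n}$, and that $G(1)\le\Delta_n\le5/M$ always. So, even if $f$ varies arbitrarily with $n$, the variable $R_n/E(R_n)$ becomes half-Gaussian if and only if $(1-p)n\to\infty$.

## III. Renewal structure and an exact equation

We write $[F]_n$ for the coefficient of $s^n$ in a series $F$. The notation $F\preceq F'$ means $[F]_n\le[F']_n$ for all $n$.

### A. Generating functions

Let $T_i$ be the time of the $(i+1)$th record, let $T=T_1$, and set $\Phi(s)=E(s^T)$. Let $Q$, $K$ and $B$ be the generating functions of

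$$q_n=P(x_1,\dots,x_n\ge0)=P(T>n),\qquad K_n=P(x_1,\dots,x_n>0),$$

$$B_n=P(x_1,\dots,x_n\ge0,\ x_n=0),$$

each equal to 1 at $n=0$. We use the classical identities [3, 4, 11], valid for any symmetric $f$:

$$(1-s)Q=1-\Phi=\frac1K,\qquad Q=KB=\frac{Z}{\sqrt{1-s}},\qquad B=Z^2, \tag{7}$$

$$P_m=[\Phi^{m-1}Q]_n,\qquad S_m\equiv P(R_n\ge m)=\Big[\frac{\Phi^{m-1}}{1-s}\Big]_n. \tag{8}$$

Since $(1-\Phi)Q=B\succeq0$, we have $q_n=P_1\ge P_2\ge\cdots$.

Put $\beta=B(1)$ and $\kappa=\beta^{-1/2}=1/Z(1)$. The number $\beta$ is the mean number of visits to 0 before the walk first becomes negative. Each visit is followed by a negative jump with probability $(1-p)/2$, and $B_n\ge p^n$. Hence

$$\frac1{1-p}\le\beta\le\frac2{1-p}. \tag{9}$$

### B. Three inequalities

Let $U=\sum_{n\ge1}u_ns^n$, so that $sB'=BU$. Define

$$V=\frac{sB'}\beta=\frac{BU}\beta,\qquad W=\sum_{i\ge0}W_is^i,\qquad W_i=\frac1\beta\sum_{j\ge i}B_j.$$

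The uniformity in $f$ of our results comes from the inequalities

$$W\preceq Q,\qquad(1+\Phi)(1+U)\preceq Q,\qquad W+V\preceq2Q. \tag{10}$$

For the first, note that $\beta W_i$ is the mean number of visits to 0 made at times $\ge i$ and before the walk becomes negative. Such a visit requires survival up to time $i$. From the first such visit on, the mean number of visits is $\beta$. Thus $W_i\le q_i$.

For the second, we use the symmetry of the walk after time $T$:

$$P(T\le n)=2P(T\le n,\,x_n\ge x_T)-P(T\le n,\,x_n=x_T).$$

The first term is at most $2P(x_n>0)=1-u_n$. The last probability equals $[\Phi(1+U)]_n$. This gives $q_n\ge u_n+[\Phi(1+U)]_n$.

For the third, take a variable $N$ independent of $T$ with $P(N=j)=B_j/\beta$. The first inequality shows that $N$ is stochastically smaller than $T$. The second gives $U\preceq Q-1$. Therefore

$$W_i+V_i\le P(N\ge i)+P(N<i<N+T)=P(N+T>i)\le P(T_2>i).$$

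The last probability is $P(R_i\le2)\le2q_i$.

### C. An exact equation for $P(R_n)$

Let $n\ge1$, and set

$$\sigma^2=\frac{2n}\beta,\qquad A_m=\sum_{l\ge m}lP_l.$$

Logarithmic differentiation of (7) gives

$$2s\Phi'Q=B\Big(\frac s{1-s}-U\Big),\qquad 2sQ'=KB\Big(\frac s{1-s}+U\Big).$$

We also have $sB/(1-s)=\beta[(1-s)^{-1}-W]$. Inserting these relations in $nP_m=[s(\Phi^{m-1}Q)']_n$, we get

$$\sigma^2P_m=\Big[(m-1)\Phi^{m-2}\Big(\frac1{1-s}-W-V\Big)+\Phi^{m-1}K\Big(\frac1{1-s}-W+V\Big)\Big]_n.$$

By (8), the terms in $1/(1-s)$ sum to $(m-1)S_{m-1}+\sum_{l\ge m}S_l=A_m+(m-1)P_{m-1}$. Thus

$$\sigma^2P_m-A_m=(m-1)\big[\Phi^{m-2}(Q-W-V)\big]_n+\big[\Phi^{m-1}K(V-W)\big]_n, \tag{11}$$

where the first term is absent for $m=1$. By (10) and $KQ=1/(1-s)$, the two terms are bounded in absolute value by $(m-1)P_{m-1}$ and $2S_m$ respectively. So

$$|\sigma^2P_m-A_m|\le(m-1)P_{m-1}+2S_m. \tag{12}$$

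A half-Gaussian density $\rho$ with second moment $\sigma^2$ satisfies $\sigma^2\rho(y)=\int_y^\infty t\rho(t)\,dt$. This is the zero-bias characterization used in Stein's method [12]. Equation (12) says that the law of $R_n$ nearly satisfies it, for every $f$.

## IV. Average number of records

Let $b_n=P(x_1,\dots,x_{n-1}>0,\ x_n=0)$ for $n\ge1$, with generating function $b$. Cutting a path at its zeros gives $B=1/(1-b)$, so $b(1)=1-\kappa^2$. The tails $L_i=\sum_{j>i}b_j$ are nonincreasing and satisfy $L_i\le K_i$. By (7), their generating function obeys

$$K^2=\frac{1-b}{1-s}=\frac{\kappa^2}{1-s}+L,\qquad0\preceq L\preceq K. \tag{13}$$

The series $h=1-\sqrt{1-b}=1-K\sqrt{1-s}$ has nonnegative coefficients, with $h(0)=0$ and $h(1)=1-\kappa$. Hence $H=(1-\kappa-h)/(1-s)$ and $1/(1+\kappa-h)$ also have nonnegative coefficients. Equation (13) reads $H\,(1+\kappa-h)=L$, and therefore

$$0\preceq H\preceq\frac K{1+\kappa-h}=\frac1{\sqrt{1-s}}\Big(1-\frac\kappa{1+\kappa-h}\Big)\preceq\frac1{(1+\kappa)\sqrt{1-s}}.$$

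The generating functions of $M_n$ and $e_n$ are $K/(1-s)$ and $(1-s)^{-3/2}$. That of $M_n-\kappa e_n$ is thus $H/\sqrt{1-s}$, whose coefficients lie in $[0,1/(1+\kappa)]$. This proves (6). The value 0 is attained for continuous jumps, and the value 1 is approached as $p\to1$ at fixed $n$.

Set $\bar M=2\kappa\sqrt{n/\pi}=\sigma\sqrt{2/\pi}$. The Wallis bounds $[\pi(n+\frac12)]^{-1/2}\le c_n\le(\pi n)^{-1/2}$, together with $e_n=2(n+1)c_{n+1}$, give $2\sqrt{n/\pi}\le e_n\le2\sqrt{(n+1)/\pi}$. For $n\ge1$ it follows that

$$0\le M-\bar M\le\frac1{1+\kappa}+\frac\kappa{\sqrt{\pi n}}<2. \tag{14}$$

With (9), this shows that $M$ is comparable to $1+\sqrt{(1-p)n}$. If $M\ge4$, then $\bar M\ge2$ and $\kappa/\sqrt{\pi n}=2\kappa^2/(\pi\bar M)\le\kappa/(1+\kappa)$. In that case $M-\bar M\le1$.

We need one more inequality. Let $\chi=1-\sum_{j\le n}h_j>0$. Since $Q(1-h)=(1-s)^{-1/2}$ and $q_j$ is nonincreasing, $c_n\le\chi q_n$. Since $e_j$ increases, $M_n=e_n-\sum_{j\le n}h_je_{n-j}\ge\chi e_n$. Hence $q_nM_n\ge c_ne_n\ge2/\pi$, that is,

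$$P_1\ge\gamma(0). \tag{15}$$

## V. Distribution of the number of records at finite $n$

### A. Total variation bound

Equation (4) is trivial for $M\le4$, so assume $M>4$. Let $X=R_n-\xi$, where $\xi$ is uniform on $(0,1)$ and independent of the walk. The density of $X$ is $P_{\lceil y\rceil}$.

We use the standard half-normal Stein equation [8]. Let $\mathcal B$ be a Borel set, with probability $\theta$ under the half-Gaussian of mean $\bar M$. Put

$$\psi(y)=-\sigma^{-2}e^{y^2/2\sigma^2}\int_y^\infty(\mathbf 1_{\mathcal B}(t)-\theta)\,e^{-t^2/2\sigma^2}dt.$$

Then $\psi(0)=0$ and $\sigma^2\psi'=y\psi+\mathbf 1_{\mathcal B}-\theta$. The Gaussian tail bound gives $\theta-1\le y\psi\le\theta$, so $\sigma^2|\psi'|\le1$. Consequently,

$$|P(X\in\mathcal B)-\theta|=|E[\sigma^2\psi'(X)-X\psi(X)]|\le\frac1{\sigma^2}\int_0^\infty\big|\sigma^2P_{\lceil y\rceil}-E(X;X>y)\big|\,dy.$$

For $m-1<y<m$ we have $E(X;X>y)=A_m-\frac12S_m-P_m\int_{m-1}^yt\,dt$. By (11) and $0\le[\Phi^{m-1}KW]_n\le S_m$, the integrand is at most

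$$(m-1)P_{m-1}+\tfrac12S_m+[\Phi^{m-1}KV]_n+P_m\int_{m-1}^yt\,dt.$$

Integrate over $y$ and sum over $m$. The first, second and fourth terms give $M$, $M/2$ and $M/2-1/3$. The third gives

$$[K^2V]_n\le\frac1\beta[K^2QB]_n=\sum_{j\le n}\frac{B_j}\beta M_{n-j}\le M.$$

It remains to change the mean of the half-Gaussian from $\bar M$ to $M$. Differentiating the density with respect to $\ln\sigma$ shows that this costs at most $\frac12E|\mathcal N^2-1|\ln(M/\bar M)$ in total variation. Here $\mathcal N$ is standard normal, and $E|\mathcal N^2-1|=\sqrt{8/(\pi e)}<1$.

Since $\bar M\ge M-1$, the left side of (4) is at most

$$\frac2\pi\,\frac{3M-1/3}{(M-1)^2}+\frac1{2(M-1)}.$$

The product of this expression with $M$ is decreasing, and it is below 4 at $M=4$. This proves (4). It also gives $\Delta_n\le4/M+G(1)\le5/M$.

### B. Local estimate

By taking $c$ small in (5), we may assume $M\ge8$ and $m\le\sigma^2/12$. Put $\rho_m=\sigma^2P_m/A_m$, so that

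$$A_1=M,\qquad A_{m+1}=A_m\Big(1-\frac{m\rho_m}{\sigma^2}\Big).$$

We claim that $A_m>0$ and

$$|\rho_m-1|\le\frac{2m}{\sigma^2}+\frac2M<\frac12.$$

Indeed, the claim for $m-1$ gives $A_m\ge\frac78A_{m-1}$ and $(m-1)P_{m-1}/A_m\le2m/\sigma^2$. For $m=1$ this ratio vanishes. Moreover $S_m\le A_m/M$, because $E(R_n\mid R_n\ge m)\ge M$. Dividing (12) by $A_m$ gives the claim for $m$.

Summing the logarithms of the recursion, we obtain

$$\ln\frac{A_m}M=-\frac{m^2}{2\sigma^2}+O\Big(\frac m{\sigma^2}+\frac{m^2}{\sigma^2M}+\frac{m^3}{\sigma^4}\Big). \tag{16}$$

By (14), $\sigma^2=\frac\pi2M^2[1+O(1/M)]$. Substituting in $P_m=\rho_mA_m/\sigma^2$ proves (5).

### C. Optimality

For continuous jumps, (1) gives $P_{m+1}/P_m=2(n-m+1)/(2n-m+1)$ and $4n=\pi M^2+O(1)$. Expanding the logarithm of the product, for $m\le n/2$, yields

$$P_m=\frac{g(x)}M\exp\Big[\frac1M\Big(\frac{3x}\pi-\frac{2x^3}{\pi^2}\Big)+O\Big(\frac{1+x^4}{M^2}\Big)\Big].$$

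So the error in (5) has the right order, and (2) fails when $m$ is of order $M^{4/3}$. For bounded $x$ one has $G(m)-G(m-1)=\gamma(m)[1+x/(\pi M)+O(M^{-2})]$. Comparing the two expansions shows that the order $1/M$ in (4) is also attained.

Restricting to lattice walks does not improve these uniform bounds. For jumps uniform on $\{-a,\dots,a\}$, the law of $R_n$ tends to (1) as $a\to\infty$.

## VI. Universal distance to the scaling form

Write $F(k)=P(R_n\le k)$. As this function is constant between integers,

$$\Delta_n=\sup_{k\ge0}\max\{F(k)-G(k),\ G(k+1)-F(k)\}.$$

The term $k=0$ equals $G(1)$, which is the right side of (3). We must therefore show that, for large $M$ and all $k\ge1$,

$$G(k+1)-G(1)\le F(k)\le G(k)+G(1). \tag{17}$$

**Small $k$.** Appendix A shows that, for every sufficiently small $\delta>0$, the left inequality holds for $k\le\delta M$ once $M$ exceeds a bound depending only on $\delta$. In the same range, (5) gives $|F(k)-G(k)|\le Ck/M^2\le C\delta/M$. Since $G(1)\sim2/(\pi M)$, the right inequality also holds if $\delta$ is small. Fix such an absolute $\delta$.

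**Remaining $k$.** Put $z=k/(\sqrt\pi M)$. Appendix B shows that as $M\to\infty$, uniformly in $f$ and $k$,

$$-o(1)\le\frac{F(k)-G(k)}{G(1)}\le(1+z^2)e^{-z^2}+o(1). \tag{18}$$

For $k>\delta M$, both $(1+z^2)e^{-z^2}$ and $e^{-z^2}$ are bounded by a constant smaller than 1. The right inequality of (17) follows for large $M$. So does the left one, because $G(k+1)-G(k)\le e^{-z^2}G(1)$. This proves (3).

## VII. Conclusion

Ties make the law of $R_n$ depend on the jump distribution at finite $n$. Nevertheless, the single number $E(R_n)$ determines this law to within $4/E(R_n)$ in total variation. Beyond an absolute threshold, it also determines the Kolmogorov distance to the half-Gaussian exactly. This covers lattice walks, Lévy flights, walks that rarely move, and all crossovers between them.

Appendix B uses compactness, so our proof gives no numerical value for $M_0$. Whether (3) holds for every $n$ remains open. Walks with a drift would need a different argument, since (7) and (10) use symmetry.

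## Appendix A: Lower bound for small record numbers

Fix a small $\delta$ and let $1\le k\le\delta M$. In this appendix, $o(1)$ refers to $M\to\infty$ at fixed $\delta$, uniformly in $f$ and $k$. Put $\gamma_0=\gamma(0)$. Applying (5) with $m=1$ and (14) at time $j$ gives

$$q_j=\gamma_0\sqrt{n/j}\,[1+o(1)],\qquad\delta n/2\le j\le n. \tag{A1}$$

Set $w_i=[\Phi^iW]_n$ and $v_i=[\Phi^iV]_n$. Subtract (11) from its version at $m=1$, and use $K(1-\Phi^{m-1})=\sum_{i=0}^{m-2}\Phi^i$. The result is

$$\sigma^2(P_1-P_m)=\sum_{l=1}^{m-2}lP_l+\sum_{i=0}^{m-2}(w_{m-2}-w_i+v_{m-2}+v_i). \tag{A2}$$

**The terms $w_i$.** For $i\le\delta M$, (A1) gives

$$P(T_i>\delta n)=P(R_{\lfloor\delta n\rfloor}\le i)\le iq_{\lfloor\delta n\rfloor}=O(\sqrt\delta).$$

Now $w_i=E(W_{n-T_i};T_i\le n)$. By (10), $W_j-W_{j+1}=V_j/j\le2q_j/j$. Hence $W_{n-T_i}=W_n+O(\delta)\gamma_0$ when $T_i\le\delta n$. The rest of the expectation is at most

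$$E(q_{n-T_i};\delta n<T_i\le n)\le P_{i+1}-q_nP(T_i\le\delta n)\le q_nP(T_i>\delta n).$$

Since $W_n\le q_n$, we conclude that $w_i=W_n+O(\sqrt\delta)\gamma_0$.

**The terms $v_i$.** The second inequality in (10), together with $\Phi^iQ\preceq Q$, gives

$$v_i+v_{i+1}\le\sum_{j\le n}\frac{B_j}\beta q_{n-j}\le q_{\lfloor n/2\rfloor}\Big(1+\frac4n\sum_{j\le n}q_j\Big).$$

Here we split the sum at $n/2$ and used $B_j/\beta\le2q_j/j$ on the upper half. Because $Q=KB$, we have $n^{-1}\sum_{j\le n}q_j\le\beta M/n=O(1/M)$. So $v_i+v_{i+1}\le[\sqrt2+o(1)]\gamma_0$. Grouping consecutive terms in pairs,

$$\sum_{m=2}^k\sum_{i=0}^{m-2}(v_{m-2}+v_i)=k\sum_{i=0}^{k-2}v_i\le[2^{-1/2}+o(1)]k^2\gamma_0.$$

**Comparison with the half-Gaussian.** Put $\tilde\sigma^2=\pi M^2/2$ and

$$I_k=\sum_{m=1}^k\sum_{l=1}^{m-2}\int_{l-1/2}^{l+1/2}t\gamma(t)\,dt.$$

Sum (A2) over $m\le k$. By (5) and (14), replacing $lP_l$ by the integral above and $\sigma^2$ by $\tilde\sigma^2$ costs $O(k^3\gamma_0/M)=O(\delta)k^2\gamma_0$. Thus

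$$\tilde\sigma^2\sum_{m=1}^k(P_1-P_m)\le I_k+[2^{-1/2}+O(\sqrt\delta)+o(1)]k^2\gamma_0. \tag{A3}$$

On the other hand, $\tilde\sigma^2[\gamma_0-\gamma(y)]=\int_0^yt\gamma(t)\,dt$. Integrate this over $m\le y\le m+1$ and sum over $m\le k$. On the part not counted in $I_k$, bound $\gamma$ below by $\gamma(k+1)$. Since

$$\int_m^{m+1}\frac{y^2}2\,dy-\frac{(m-1)(m-2)}2=2m-\frac56,$$

and these numbers sum to at least $k^2$, we get

$$\tilde\sigma^2\int_1^{k+1}[\gamma_0-\gamma(y)]\,dy\ge I_k+[1-O(\delta^2)]k^2\gamma_0. \tag{A4}$$

For small $\delta$ and large $M$, the right side of (A4) exceeds that of (A3). Using (15), we find

$$F(k)=kP_1-\sum_{m=1}^k(P_1-P_m)\ge k\gamma_0-\int_1^{k+1}[\gamma_0-\gamma(y)]\,dy=G(k+1)-G(1).$$

## Appendix B: First correction to the scaling form

It suffices to show that every sequence of pairs $(f,n)$ with $M\to\infty$ has a subsequence along which (18) holds uniformly in $k$. Let $X$ be as in Section V A, and put

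$$\ell=2\kappa\sqrt n=\sqrt\pi\,\bar M,\qquad D_n(z)=\ell\,[P(X>\ell z)-\operatorname{erfc}z].$$

**Compactness.** For a small enough $c$ and $z\le c\ell$, (5) gives $|D_n'(z)|\le C(1+z^3)e^{-z^2/2}$ almost everywhere. With $m_*=\lfloor c\ell^2\rfloor$, (16) gives $P(R_n>m_*)\le A_{m_*}/M\le e^{-c'\ell^2}$ for large $\ell$. The renewal property gives $P(R_n>jm_*)\le P(R_n>m_*)^j$.

Together these bounds imply $|D_n(z)|\le Ce^{-z}$ for all $z\ge0$. By the Arzelà–Ascoli theorem, $D_n\to D$ uniformly along a subsequence.

Next, the functions $J_n(t)=\ell\beta L_{\lfloor nt\rfloor}$ are nonincreasing. From $L_i\le K_i=M_i-M_{i-1}$ and (14),

$$\int_{t_1}^{t_2}J_n(t)\,dt\le\frac4{\sqrt\pi}(\sqrt{t_2}-\sqrt{t_1})+O(1/\ell),\qquad0\le t_1<t_2\le1.$$

By Helly's theorem and this bound at $t_1=0$, a further subsequence converges in $L^1(0,1)$ to a nonincreasing, right-continuous function $J$. For some positive measure $\nu$ on $(0,1]$, it satisfies

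$$J(t)=\nu((t,1])\le\frac2{\sqrt{\pi t}}. \tag{B1}$$

**Identification of $D$.** By (8),

$$\frac{E[R_n(R_n+1)\cdots(R_n+j-1)]}{j!}=\Big[\frac{K^j}{1-s}\Big]_n\le M^j.$$

Take $j=2r$ and expand $K^{2r}$ using (13). The terms of degree at least 2 in $L$ are nonnegative, and their sum is $\preceq\binom r2K^{2r-2}$. Hence

$$\Big[\frac{K^{2r}}{1-s}\Big]_n=\kappa^{2r}\binom{n+r}r+r\kappa^{2r-2}\sum_{i=0}^nL_i\binom{n-i+r-1}{r-1}+O_r(\ell^{2r-2}).$$

We also have

$$E[R_n\cdots(R_n+2r-1)]=E(X^{2r})+2r^2E(X^{2r-1})+O_r(\ell^{2r-2}).$$

Let $a_j=\Gamma(\frac{j+1}2)/\sqrt\pi$ be the limit of $E[(X/\ell)^j]$, and note that $(2r)!\,\kappa^{2r}n^r/r!=a_{2r}\ell^{2r}$. Comparing the terms of order $\ell^{2r-1}$ gives

$$2r\int_0^\infty z^{2r-1}D(z)\,dz=r^2a_{2r}\int_0^1J(t)(1-t)^{r-1}dt-2r^2a_{2r-1}.$$

With $\tau=1-t$ and $ra_{2r-1}=a_{2r+1}$, this becomes

$$\int_0^\infty z^{2r-1}D(z)\,dz=\frac{a_{2r}}2\int(1-\tau^r)\,\nu(dt)-a_{2r+1},\qquad r\ge1.$$

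These moments determine $D$, because its odd extension decays exponentially and so has an analytic Fourier transform. Gaussian integration shows that they are the moments of

$$D(z)=\frac z{\sqrt\pi}\int\big(e^{-z^2}-\tau^{-1/2}e^{-z^2/\tau}\big)\nu(dt)-\frac2{\sqrt\pi}z^2e^{-z^2}. \tag{B2}$$

The term $\tau^{-1/2}e^{-z^2/\tau}$ is read as 0 at $\tau=0$. The integrals may be interchanged, since $z$ times the bracket is $O(te^{-z^2/2})$ and $\int t\,\nu(dt)<\infty$.

**Matching the mean.** We have $M-\frac12=E(X)=\bar M+\int_0^\infty D_n(z)\,dz$. Integrating (B2) therefore gives

$$M-\bar M\to\frac1{2\sqrt\pi}\int(1-\sqrt\tau)\,\nu(dt).$$

Moreover $1-G(\ell z)=\operatorname{erfc}(z\bar M/M)$, so that, uniformly in $z$,

$$\ell\,[1-G(\ell z)-\operatorname{erfc}z]\to2ze^{-z^2}\lim(M-\bar M).$$

Finally, $\ell G(1)\to2/\sqrt\pi$. Writing $y=t/\tau$, we obtain, uniformly in $z$,

$$\frac{P(X\le\ell z)-G(\ell z)}{G(1)}\to e^{-z^2}\Big\{z^2-\frac z2\int_{(0,1)}\sqrt\tau\,\big[1-(1+y)e^{-z^2y}\big]\nu(dt)\Big\}. \tag{B3}$$

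**Bounds on the limit.** For $z>0$, the inequality $\lambda e^{-\lambda}\le1-e^{-\lambda}$ gives

$$-\frac{1-e^{-z^2y}}{z^2}\le1-(1+y)e^{-z^2y}\le1-e^{-z^2y}.$$

By (B1), the mass of the measure $\sqrt\tau\,\nu$ beyond a given value of $y$ is at most $\sqrt\tau\,J(t)\le2/\sqrt{\pi y}$. Fubini's theorem then yields

$$\int\sqrt\tau\,(1-e^{-z^2y})\,\nu(dt)\le\int_0^\infty z^2e^{-z^2y}\frac{2\,dy}{\sqrt{\pi y}}=2z.$$

The expression in braces in (B3) thus lies between 0 and $1+z^2$. Since $P(X\le k)=F(k)$ at integers and $\ell/(\sqrt\pi M)\to1$, this proves (18).
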